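\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title{A short proof of unique solvability for elliptic boundary value
problems with Gaussian white noise loads}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Dirichlet, Neumann and Robin problems for $-\Delta+\lambda$ with a Gaussian
white noise load are considered on a bounded Lipschitz domain. Lasanen, Roininen
and Huttunen imposed the boundary conditions through measurable linear
extensions and showed that each problem has a pathwise unique Gaussian solution.

A short proof of their theorem is given. The equation and the boundary condition
are multiplied by a square integrable random variable and averaged. This produces
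the ordinary problem with an $L^2$-load, from which both existence and uniqueness
are read off. The theory of measurable linear operators is not needed.

Uniqueness is obtained among all square integrable fields, Gaussian or not.
Convergence of Galerkin approximations is also recovered.
\end{abstract}

\section{Introduction}

Throughout, $D\subset\mathbb R^d$, $d\ge2$, is a bounded Lipschitz domain and
$\lambda,\beta$ are positive constants. We write $L=-\Delta+\lambda$ and consider
the boundary value problem (BVP)
\begin{equation}\label{eq:bvp}
\left\{
\begin{array}{rl}
Lu=f&\text{in }D,\\
Bu=0&\text{on }\partial D,
\end{array}
\right.
\end{equation}
where $B$ is the trace $\Tr$ (Dirichlet case), the normal derivative $\partial_n$
(Neumann case), or $\partial_n+\beta\,\Tr$ (Robin case). If the Gaussian white
noise $\dot W$ takes the place of $f$, the solution is too rough for $\partial_n$
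to be applied to its realizations. In high dimensions the same is true of $\Tr$.

The Dirichlet problem with this load goes back to Walsh \cite{walsh}, and
nonlinear versions in dimensions up to three were solved by Buckdahn and Pardoux
\cite{bp}. Rozanov \cite{rozanov} regarded random fields as distributions with
values in a Hilbert space of random variables, and defined their traces on smooth
boundaries. For Lipschitz domains, Lasanen, Roininen and Huttunen \cite{lrh}
let $B$ act on the Cameron--Martin space of the unknown field $X$ and required
its measurable linear extension to vanish at $X$. Their main result
\cite[Theorems 2 and 3]{lrh} says that this problem has a pathwise unique Gaussian
solution, for all three boundary conditions and in every dimension $d\geq 2$, and
gives a formula for it.

In later work, such as \cite{bkk,ck,pryer}, the boundary condition is built into
a self-adjoint operator, and the solution is defined by applying the inverse
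operator to the noise. The construction is short, but it does not decide whether
a distributional solution with vanishing measurable boundary values must be this
field. We know of no earlier proof of that statement besides the one in
\cite{lrh}.

That proof draws on the theory of measurable linear operators \cite{bog}. It uses
proper linear versions, the theorem that such an operator is determined by its
values on the Cameron--Martin space, the description of the Cameron--Martin space
of an image measure, and rules for transposes and compositions. Uniqueness is
derived from a comparison theorem for Cameron--Martin spaces, applied to the
difference of two solutions. The difference is treated as a Gaussian variable,
although joint Gaussianity is not among the hypotheses, and the two solutions
come with different measurable boundary operators.

Here these tools are replaced by the elementary identity
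\begin{equation}\label{eq:idea}
\E(\xi\,\widehat BX)=B\,\E(\xi X),\qquad \xi\in L^2(\Omega),
\end{equation}
in which the measurable operator $\widehat B$ stands on the left and the ordinary
operator $B$ on the right. It shows that $\E(\xi X)$ solves \eqref{eq:bvp} with
the load $\E(\xi\dot W)\in L^2(D)$ whenever $X$ is a solution. These averages
determine $X$. Each solution is thus identified on its own, and no question about
joint distributions arises. The same identity proves existence.

The formulation of the problem and the solution formula are due to \cite{lrh}.
Testing a stochastic equation against random variables is the idea behind the
Hermite transform and Wiener chaos methods \cite{houz,lrw}, and it is close to
Rozanov's point of view. The description of the Cameron--Martin space by the
averages $\E(\xi X)$ is classical \cite[Chapter 8]{janson}. Our contribution is
to apply this testing to the measurable boundary condition. Apart from elementary
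functional analysis and the square integrability of Gaussian vectors, the proof
uses only the trace and divergence theorems for $H^1(D)$.

Sections \ref{sec:pre} and \ref{sec:mbo} contain the definitions and the identity
\eqref{eq:idea}. The theorem is stated and proved in Section \ref{sec:ex}.
Section \ref{sec:app} deals with Galerkin approximations.

\section{Measure theoretic preliminaries}\label{sec:pre}

We fix a complete probability space $(\Omega,\Sigma,P)$. The letters $\mathbb B$
and $\mathbb K$ stand for real separable Hilbert spaces. As in \cite{mclean},
$H^s(D)$ consists of the restrictions to $D$ of elements of $H^s(\mathbb R^d)$ and
carries the quotient norm. If $A$ is a Hilbert--Schmidt operator and $S$ is
bounded, then $AS$ is Hilbert--Schmidt and $\|AS\|_{HS}\le\|A\|_{HS}\|S\|$.

Let $Y\in L^2(\Omega;\mathbb B)$. Every Gaussian $\mathbb B$-valued random
variable belongs to this space, by Fernique's theorem (see \cite{bog}). For
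$\xi\in L^2(\Omega)$, the average $\E(\xi Y)\in\mathbb B$ depends continuously on
$\xi$ and $Y$, and bounded linear operators commute with the expectation.
Moreover,
\begin{equation}\label{eq:sep}
\E(\xi Y)=0\ \text{ for all }\xi\in L^2(\Omega)
\quad\Longrightarrow\quad Y=0\ \text{ a.s.}
\end{equation}
Indeed, the choice $\xi=(Y,b)_{\mathbb B}$ gives $\E(Y,b)_{\mathbb B}^2=0$, and we
may sum over an orthonormal basis of vectors $b$.

Let $G_Y$ be the closure of $\{(Y,b)_{\mathbb B}:b\in\mathbb B\}$ in
$L^2(\Omega)$. Since $(\E(\xi Y),b)_{\mathbb B}=\E(\xi\,(Y,b)_{\mathbb B})$, the
kernel of the mapping $\xi\mapsto\E(\xi Y)$ is $G_Y^\perp$.

\begin{definition}\label{def:cm}
The \emph{Cameron--Martin space} of $Y$ is $H_Y=\{\E(\xi Y):\xi\in G_Y\}$, with
the norm $\|\E(\xi Y)\|_{H_Y}=\|\xi\|_{L^2(\Omega)}$ for $\xi\in G_Y$.
\end{definition}

Orthonormal bases $(\xi_k)$ of $G_Y$ correspond to orthonormal bases $(e_k)$ of
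$H_Y$ through $e_k=\E(\xi_kY)$. An arbitrary $\xi\in L^2(\Omega)$ gives the same
average as its orthogonal projection $\sum_k\E(\xi\xi_k)\xi_k$ onto $G_Y$. Hence
$\E(\xi Y)\in H_Y$ for \emph{every} $\xi\in L^2(\Omega)$, and
\begin{equation}\label{eq:exp}
\E(\xi Y)=\sum_k\E(\xi\xi_k)\,e_k\ \text{ in }H_Y,\qquad
\|\E(\xi Y)\|_{H_Y}\le\|\xi\|_{L^2(\Omega)}.
\end{equation}

\begin{definition}\label{def:ext}
Let $S:H_Y\to\mathbb K$ be a Hilbert--Schmidt operator. The value at $Y$ of its
\emph{measurable linear extension} is
\begin{equation}\label{eq:ext}
\widehat SY=\sum_k\xi_k\,Se_k.
\end{equation}
\end{definition}

The terms of \eqref{eq:ext} are orthogonal in $L^2(\Omega;\mathbb K)$. The series
therefore converges in that space, and
\begin{equation}\label{eq:iso}
\E\|\widehat SY\|_{\mathbb K}^2=\sum_k\|Se_k\|_{\mathbb K}^2=\|S\|_{HS}^2.
\end{equation}

\begin{remark}
For a zero mean Gaussian $Y$, these are the objects of \cite{lrh} in different
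notation. The elements of $G_Y$ are written there as $\widehat h(Y)$, the average
$\E(\widehat h(Y)Y)$ as $C_Y\widehat h$, and $H_Y$ as $H_{\mu_Y}$. In particular
$\xi_k=\widehat e_k(Y)$, so \eqref{eq:ext} is the series in Definitions 4 and 5
of \cite{lrh}. Its almost sure sum, which is used there, necessarily agrees with
its mean square sum.
\end{remark}

\begin{lemma}\label{lem:key}
For all $\xi\in L^2(\Omega)$, we have $\E(\xi\,\widehat SY)=S\,\E(\xi Y)$.
\end{lemma}

\begin{proof}
Both sides equal $\sum_k\E(\xi\xi_k)\,Se_k$, the left by \eqref{eq:ext} and the
right by \eqref{eq:exp}.
\end{proof}

In view of \eqref{eq:sep}, the lemma also shows that $\widehat SY$ does not depend
on the basis.

The white noise $\dot W$ is a zero mean Gaussian random variable with values in
$H^{-s}(D)$, for any $s>d/2$, such that
$\E\langle\dot W,\phi\rangle\langle\dot W,\psi\rangle=(\phi,\psi)_{L^2(D)}$ for
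$\phi,\psi\in C_0^\infty(D)$. Test functions are dense both in $L^2(D)$ and in the
dual of $H^{-s}(D)$. Thus $\phi\mapsto\langle\dot W,\phi\rangle$ extends to an
isometry $f\mapsto\dot W(f)$ of $L^2(D)$ onto $G_{\dot W}$. Pairing with a test
function shows that $\E(\dot W(f)\dot W)=f$. We recover the familiar fact that
$H_{\dot W}=L^2(D)$, with equal norms.

\section{Measurable boundary operators}\label{sec:mbo}

We use two standard facts about bounded Lipschitz domains
\cite[Chapter 3]{mclean}. The trace $\Tr:H^1(D)\to H^{1/2}(\partial D)$ is bounded
and onto, with kernel $H_0^1(D)$. The divergence theorem
$\int_D\nabla v\,dx=\int_{\partial D}(\Tr\, v)\,n\,d\sigma$ holds for
$v\in H^1(D)$, where $n$ is the outer unit normal.

Let $H^1_\Delta(D)=\{u\in H^1(D):\Delta u\in L^2(D)\}$, with the squared norm
$\|u\|_{H^1(D)}^2+\|\Delta u\|_{L^2(D)}^2$. The normal derivative
$\partial_nu\in H^{-1/2}(\partial D)$ of $u\in H^1_\Delta(D)$ is defined, as usual,
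by
\begin{equation}\label{eq:green}
\langle\partial_nu,\Tr\, v\rangle=\int_D(\nabla u\cdot\nabla v+v\,\Delta u)\,dx,
\qquad v\in H^1(D).
\end{equation}
In each of the three cases, $B:H^1_\Delta(D)\to H^{-1/2}(\partial D)$ is bounded.

Following \cite{lrh}, fix an orthonormal basis $(g_k)$ of $H^{-1/2}(\partial D)$
and let $H_{sc}(\partial D)$ be the completion of this space in the norm given by
\[
\|g\|_{sc}^2=\sum_kk^{-2}(g,g_k)^2_{H^{-1/2}(\partial D)}.
\]
The inclusion of $H^{-1/2}(\partial D)$ into $H_{sc}(\partial D)$ is injective,
and it is Hilbert--Schmidt because $\sum_kk^{-2}<\infty$.

Suppose now that $X\in L^2(\Omega;H^{-r}(D))$ for some $r\ge0$, that $H_X$ is
continuously included in $H^1(D)$, and that $\Delta h\in L^2(D)$ for all
$h\in H_X$. By the closed graph theorem, $H_X$ is continuously included in
$H^1_\Delta(D)$. Hence $\Tr$, $\partial_n$ and $B$ are Hilbert--Schmidt operators
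from $H_X$ to $H_{sc}(\partial D)$.

\begin{definition}
The \emph{measurable boundary values} $\widehat{\Tr}X$, $\widehat{\partial_n}X$ and
$\widehat BX$ of such a field are the $H_{sc}(\partial D)$-valued random variables
given by Definition \ref{def:ext}.
\end{definition}

The series \eqref{eq:ext} is linear in $S$, so
$\widehat BX=\widehat{\partial_n}X+\beta\,\widehat{\Tr}X$ in the Robin case.
Lemma \ref{lem:key} with $Y=X$ and $S=B$ is the identity \eqref{eq:idea}.

\section{Existence and uniqueness of the solution}\label{sec:ex}

We begin with the deterministic problem. Put $V=H_0^1(D)$ in the Dirichlet case
and $V=H^1(D)$ otherwise, and let
\[
a(u,v)=\int_D(\nabla u\cdot\nabla v+\lambda uv)\,dx
+\beta\int_{\partial D}\Tr\, u\;\Tr\, v\,d\sigma,
\]
where the boundary term is kept only in the Robin case. This is an equivalent
inner product on $V$. Let $f\in L^2(D)$. By testing with $C_0^\infty(D)$ and then
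using \eqref{eq:green}, one sees that $u$ is an $H^1_\Delta(D)$-solution of
\eqref{eq:bvp} if and only if $u\in V$ and $a(u,v)=(f,v)_{L^2(D)}$ for all
$v\in V$. By the Riesz representation theorem there is exactly one solution
$u=Tf$, and $T:L^2(D)\to H^1(D)$ is bounded. Since $\Delta Tf=\lambda Tf-f$, the
operator $T$ is also bounded into $H^1_\Delta(D)$.

The sample space of the solution comes from the next lemma. It is a case of
Maurin's theorem (see \cite{donoghue}), for which we give a direct proof.

\begin{lemma}\label{lem:hs}
If $r>d/2-1$, the inclusion $J:H^1(D)\to H^{-r}(D)$ is Hilbert--Schmidt.
\end{lemma}

\begin{proof}
Let $\mathcal Fu(y)=\int_Du(x)e^{-ix\cdot y}\,dx$ be the Fourier transform of the
zero extension of $u\in H^1(D)$. The divergence theorem gives
\[
iy\,\mathcal Fu(y)=\int_De^{-ix\cdot y}\,\nabla u\,dx
-\int_{\partial D}e^{-ix\cdot y}\,(\Tr\, u)\,n\,d\sigma .
\]
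Together with $|\mathcal Fu(y)|\le\|u\|_{L^1(D)}$, this yields
$|\mathcal Fu(y)|^2\le C(1+|y|^2)^{-1}\|u\|_{H^1(D)}^2$, where $C$ depends only on
$D$. Let $(u_k)$ be an orthonormal basis of $H^1(D)$. Parseval's identity, applied
to the real and imaginary parts of the functional $u\mapsto\mathcal Fu(y)$, gives
$\sum_k|\mathcal Fu_k(y)|^2\le2C(1+|y|^2)^{-1}$. Therefore
\[
\sum_k\|u_k\|_{H^{-r}(D)}^2
\le\int_{\mathbb R^d}\frac{\sum_k|\mathcal Fu_k(y)|^2}{(1+|y|^2)^{r}}\,dy
\le2C\int_{\mathbb R^d}\frac{dy}{(1+|y|^2)^{r+1}},
\]
which is finite because $2r+2>d$.
\end{proof}

The following is Theorem 2 of \cite{lrh}.

\begin{theorem}\label{th:ex}
Let $r>d/2-1$, and let $B$ be the Dirichlet, Neumann or Robin operator. Up to
almost sure equality, there is exactly one zero mean Gaussian $H^{-r}(D)$-valued
random variable $X$ with the following properties:
\begin{enumerate}
\item[(i)] $H_X$ is continuously included in $H^1(D)$, and $\Delta h\in L^2(D)$
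for every $h\in H_X$;
\item[(ii)] $-\Delta X+\lambda X=\dot W$ a.s., as distributions on $D$;
\item[(iii)] $\widehat BX=0$ a.s.\ in $H_{sc}(\partial D)$.
\end{enumerate}
\end{theorem}

The second statement identifies the solution. It is Theorem 3 of \cite{lrh}, with
the assumption that $X$ is zero mean Gaussian weakened to square integrability.

\begin{theorem}\label{th:rep}
Let $r>d/2-1$. If $X\in L^2(\Omega;H^{-r}(D))$ satisfies (i)--(iii), then
\begin{equation}\label{eq:sol}
X=\widehat T\dot W=\sum_k\dot W(f_k)\,Tf_k\quad\text{a.s.}
\end{equation}
for any orthonormal basis $(f_k)$ of $L^2(D)$.
\end{theorem}

\begin{proof}[Proof of Theorems \ref{th:ex} and \ref{th:rep}]
We regard $\dot W$ as $H^{-r-2}(D)$-valued, and note that
$L:H^{-r}(D)\to H^{-r-2}(D)$ is bounded. For $\xi\in L^2(\Omega)$, put
$w_\xi=\E(\xi\dot W)$. By \eqref{eq:exp}, $w_\xi\in L^2(D)$ and
$\|w_\xi\|_{L^2(D)}\le\|\xi\|_{L^2(\Omega)}$.

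By Lemma \ref{lem:hs}, $T$ is Hilbert--Schmidt from $H_{\dot W}=L^2(D)$ to
$H^{-r}(D)$. Hence $U=\widehat T\dot W\in L^2(\Omega;H^{-r}(D))$ is defined. It is
zero mean Gaussian, being a mean square limit of zero mean Gaussian variables.
Lemma \ref{lem:key} gives
\begin{equation}\label{eq:avg}
\E(\xi U)=Tw_\xi\qquad\text{for all }\xi\in L^2(\Omega).
\end{equation}

\emph{Existence.} By \eqref{eq:avg}, each $h\in H_U$ equals $Tw_\xi$ for some
$\xi$ with $\|\xi\|_{L^2(\Omega)}=\|h\|_{H_U}$. As $T$ is bounded into
$H^1_\Delta(D)$, the field $U$ satisfies (i). By \eqref{eq:avg} and
\eqref{eq:idea}, we have for every $\xi\in L^2(\Omega)$
\[
\E\bigl(\xi\,(LU-\dot W)\bigr)=LTw_\xi-w_\xi=0,\qquad
\E(\xi\,\widehat BU)=BTw_\xi=0.
\]
Now \eqref{eq:sep} gives (ii) and (iii).

\emph{Uniqueness.} Let $X\in L^2(\Omega;H^{-r}(D))$ satisfy (i)--(iii), and let
$\xi\in L^2(\Omega)$. The average $u=\E(\xi X)$ lies in $H_X$ by \eqref{eq:exp},
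and so in $H^1_\Delta(D)$ by (i). From (ii), (iii) and \eqref{eq:idea},
\[
Lu=\E(\xi\,LX)=w_\xi,\qquad Bu=\E(\xi\,\widehat BX)=0.
\]
The second equation holds in $H_{sc}(\partial D)$, and by injectivity of the
inclusion also in $H^{-1/2}(\partial D)$. Thus $u$ solves \eqref{eq:bvp} with the
load $w_\xi$, that is, $u=Tw_\xi$. By \eqref{eq:avg}, $\E(\xi(X-U))=0$ for all
$\xi$, and \eqref{eq:sep} gives $X=U$ a.s.
\end{proof}

\section{Approximations}\label{sec:app}

The formulation in Theorem \ref{th:ex} is justified in \cite{lrh} by mean square
convergence of the usual approximations. We show that this, too, follows from
what has been proved. For the truncated loads $\sum_{k\le m}\dot W(f_k)f_k$, the
solutions of \eqref{eq:bvp} are the partial sums of \eqref{eq:sol}, so they
converge to $X$ in $L^2(\Omega;H^{-r}(D))$.

Next, let $V_h\subset V$, $h>0$, be finite-dimensional subspaces, and let $R_h$ be
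the $a$-orthogonal projection of $V$ onto $V_h$. The Galerkin approximation of
$Tf$ is $T_hf=R_hTf$. It is the unique element of $V_h$ with
$a(T_hf,v)=(f,v)_{L^2(D)}$ for all $v\in V_h$. The Galerkin approximation of $X$ is
the $V_h$-valued random variable $X_h$ determined by
\begin{equation}\label{eq:gal}
a(X_h,v)=\dot W(v)\quad\text{a.s., for each }v\in V_h.
\end{equation}
The next result contains Theorem 7 and Corollary 3 of \cite{lrh}. The
Hilbert--Schmidt estimate in its proof is the one used there. For convergence, a
standard compactness argument (cf.\ \cite{sw}) replaces the appeal to
$H^{1+s}$-regularity on Lipschitz domains.

\begin{theorem}
Let $r$ and $X$ be as in Theorem \ref{th:ex}. Then
\[
\E\|X-X_h\|_{H^{-r}(D)}^2\le\|J\|_{HS}^2
\sup_{\|f\|_{L^2(D)}\le1}\|Tf-T_hf\|_{H^1(D)}^2 .
\]
The right side tends to zero as $h\to0$, provided that
$\min_{v\in V_h}\|u-v\|_{H^1(D)}\to0$ for each $u\in V$.
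\end{theorem}

\begin{proof}
Choose the basis $(f_k)$ so that $f_1,\dots,f_N$ span $V_h$. Then \eqref{eq:gal}
is the Galerkin problem for the projected noise $\sum_{k\le N}\dot W(f_k)f_k$, and
$T_hf_k=0$ for $k>N$. Hence $X_h=\widehat{T_h}\dot W$. By \eqref{eq:iso}, the mean
square error equals $\|J(T-T_h)\|_{HS}^2$, which gives the estimate.

The operator $T:L^2(D)\to(V,a)$ is the adjoint of the inclusion $V\to L^2(D)$,
which is compact by Rellich's theorem. So $T$ is compact. The contractions $I-R_h$
tend to zero pointwise on $V$, and hence uniformly on compact sets. Therefore
$T-T_h=(I-R_h)T$ tends to zero in the operator norm.
\end{proof}

\section{Conclusions}

A measurable boundary condition for $X$ amounts to the ordinary boundary condition
for all the averages $\E(\xi X)$. Unique solvability of the white noise problem is
thereby inherited directly from the deterministic problem. Normality of the noise
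was needed only for its square integrability and for the normality of the
solution. The same proof therefore gives a unique square integrable solution for
any load in $L^2(\Omega;H^{-r-2}(D))$ that has the second moments of white noise.

\end{document}
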